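\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Schur positivity of Macdonald polynomials at $t=q^2$ and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Macdonald polynomial $P_\mu(x;q,q^2)$, and every skew one,
is a nonnegative combination of Schur functions for all real $q>0$.
This is the numerical form of Haglund's positivity conjecture at $k=2$, which
was previously known for odd prime powers $q$, their inverses, and $q=1$.
It follows from an exact formula, which writes each Schur coefficient as a
ratio of hook products times the squared length of an orthogonal projection in
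the Hecke algebra module spanned by perfect matchings.
We do not prove positivity of the individual coefficients in $q$, or treat
$k\geq 3$.
\end{abstract}

\section{Introduction}
Let $P_\mu(x;q,t)$ be the Macdonald symmetric function of a partition $\mu$ of
$n$, and let
\[J_\mu(x;q,t)=\prod_{\square\in\mu}
\left(1-q^{a(\square)}t^{l(\square)+1}\right)P_\mu(x;q,t)\]
be its integral form, where $a$ and $l$ are the arm and leg lengths \cite{Mac}.
For a positive integer $k$, expand it in Schur functions along the curve $t=q^k$,
\begin{equation}
\label{fdef}
\frac{J_\mu(x;q,q^k)}{(1-q)^n}=\sum_{\lambda} f^{(k)}_{\lambda\mu}(q)\,s_\lambda(x).
\end{equation}
Haglund conjectured that $f^{(k)}_{\lambda\mu}$ is a polynomial with nonnegative
integer coefficients, see \cite{Y1,Y2}. This would imply
\begin{equation}
\label{numerical}
f^{(k)}_{\lambda\mu}(q)\geq 0\quad\mbox{for all real $q>0$},
\end{equation}
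which we call the \emph{numerical form} of the conjecture. It says that
$P_\mu(x;q,q^k)$ is Schur positive at every positive $q$.
The case $k=1$ is trivial, because $P_\mu(x;q,q)=s_\mu$.

The next case turns out to be governed by perfect matchings.
Let $M_n$ be the Euclidean space with an orthonormal basis indexed by the
perfect matchings of $\{1,\ldots,2n\}$. For each $q>0$ the Hecke algebra
$\cH_{2n}$ acts on it with self-adjoint generators, and
\[M_n\cong\bigoplus_{|\mu|=n}S^{\mu\cup\mu},\qquad
\mu\cup\mu=(\mu_1,\mu_1,\mu_2,\mu_2,\ldots),\]
where $S^\lambda$ is the simple module labeled by $\lambda$.
Let $\Pi_\mu$ be the orthogonal projection onto $S^{\mu\cup\mu}$.
The matchings that join $\{1,\ldots,n\}$ to $\{n+1,\ldots,2n\}$ span a module
for $\cH_n\otimes\cH_n$, which splits as $\bigoplus_{|\lambda|=n}B_\lambda$ with
$B_\lambda\cong S^\lambda\otimes S^\lambda$. These spaces are constructed in
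section \ref{matchings}. Finally, set
\[[m]=1+q+\cdots+q^{m-1},\quad
H_\lambda=\prod_{\square\in\lambda}[a(\square)+l(\square)+1],\quad
n(\lambda)=\sum_i(i-1)\lambda_i.\]

The main result says that Haglund's coefficients measure the angles between
the two decompositions.
\begin{thma}
Let $q>0$ be real.
\begin{itemize}
\item[a.] If $|\lambda|=|\mu|=n$ and $u$ is any unit vector in $B_\lambda$, then
\[f^{(2)}_{\lambda\mu}(q)=q^{n(\lambda')-n(\mu')}\,
\frac{H_{\mu\cup\mu}}{H_\lambda}\,\|\Pi_\mu u\|^2.\]
In particular, \eqref{numerical} holds for $k=2$ and all $\lambda,\mu$.
\item[b.] The structure constants of the basis $P_\mu(x;q,q^2)$ are nonnegative,
and every skew function $P_{\mu/\nu}(x;q,q^2)$ is a nonnegative combination of
Schur functions.
\item[c.] Every Schur function is a nonnegative combination of the functions
$P_\mu(x;q^2,q)$.
\end{itemize}
\end{thma}
\noindent
Here $\lambda'$ is the transposed partition, and values at $q=1$ are limits.

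This falls short of Haglund's conjecture in two ways. It concerns the values of
$f^{(2)}_{\lambda\mu}$ rather than its coefficients, and it says nothing about
$k\geq3$. On the other hand, there is no restriction on the shapes or on the
positive number $q$.

\subsection{} Most of the earlier work on the conjecture restricts the shapes.
Yoo found combinatorial formulas for \eqref{fdef} in several families, including
two-column and hook cases \cite{Y1,Y2}, and Bhattacharya treated pairs of
multiplicity one \cite{Bh}. Alexandersson, Haglund and Wang studied the limit
$q=1$, and proposed refinements of it \cite{AHW}.
For arbitrary shapes, the case $k=2$, $q=1$ is classical. The polynomials are
then spherical functions on $U(2N)/Sp(N)$, see \cite[Ch.~VII]{Mac}, and they
restrict to positive definite class functions on $U(N)$.

The closest result to ours is due to He \cite{He}, who proved that
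$P_{\mu/\nu}(x;q,q^2)$ is Schur positive when $q$ is an odd prime power.
The inverses of these values follow, because $P_\mu$ is unchanged when both
parameters are inverted. His proof constructs a characteristic map for the
finite symmetric space $GL_{2n}(\mathbb{F}_q)/Sp_{2n}(\mathbb{F}_q)$, whose
spherical functions were found by Bannai, Kawanaka and Song \cite{BKS}, and uses
an analogue of parabolic induction. He also obtained vanishing conditions in
terms of Littlewood-Richardson coefficients. An identity of rational functions
extends from prime powers to all $q$, but an inequality does not. For a given
pair of shapes, it only extends to $q$ sufficiently large or sufficiently small.

The same polynomials are zonal spherical functions on a quantum symmetric space,
by a theorem of Noumi \cite{No}. From that point of view one expects the first
assertion of part b, and we do not regard it as the new content of theorem A.
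We include a proof because it is needed for the skew functions.

Our proof replaces the finite group by its Hecke algebra, which has a positive
definite inner product for every $q>0$. The module $M_n$ is not new. It appears,
up to normalization, in the work of Adin, Postnikov and Roichman \cite{APR} and
of Rains and Vazirani \cite{RV}. Compressing an endomorphism of $M_n$ to
$\bigoplus_\lambda B_\lambda$ gives a central element of $\cH_n$, and hence a
symmetric function. The function $F_\mu$ obtained from $\Pi_\mu$ is Schur
positive by construction, so the work lies in identifying it.
In section \ref{matchings} we define a product on endomorphisms, which plays the
role of the parabolic induction in \cite{He}, and prove that compression turns
it into multiplication of symmetric functions. The point is to shuffle two
matchings with positive crossings on one side of an inner product, and with
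negative crossings on the other, so that every unwanted term vanishes on one
side or the other. In section \ref{macdonald} we recognize $F_{(n)}$ as the
Jones trace. Together, these give the two triangularity properties that
characterize Macdonald polynomials.

\section{Preliminaries}
\label{prelim}
This section fixes notation and lists the known facts that will be used.
The references are \cite{Mac} for symmetric functions, \cite{GP} for Hecke
algebras, and \cite{J1,J2} for Markov traces. From now on $v>0$ is real, and
\[q=v^2,\qquad \delta=v-v^{-1},\qquad d=v+v^{-1}.\]

Let $\Lambda$ be the ring of symmetric functions over $\R$, let $\leq$ be the
dominance order, and let $c^\lambda_{\nu\rho}$ be the Littlewood-Richardson
coefficients. Writing $\nu\cup\rho$ for the union of the parts, we have
\begin{equation}
\label{LR}
c^\lambda_{\nu\rho}\neq0\ \Longrightarrow\ \lambda\geq\nu\cup\rho.
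\end{equation}
Unions preserve dominance, and $\mu\cup\mu\geq\lambda\cup\lambda$ implies
$\mu\geq\lambda$.

At $t=q^2$, Macdonald's inner product becomes
\[(p_\lambda,p_\mu)_q=\delta_{\lambda\mu}\,z_\lambda
\prod_{i=1}^{\ell(\lambda)}\frac{1}{1+q^{\lambda_i}},\]
which is positive definite. The function $P_\mu=P_\mu(x;q,q^2)$ spans the line of
elements in the span of $\{m_\lambda:\lambda\leq\mu\}$ that are orthogonal to
every $m_\lambda$ with $\lambda<\mu$. It is normalized so that the coefficient of
$m_\mu$, or equivalently of $s_\mu$, is one. The basis dual to the monomial
functions $m_\kappa$ is $g_\kappa=g_{\kappa_1}g_{\kappa_2}\cdots$, where
\begin{equation}
\label{gn}
g_n=\sum_{|\lambda|=n}s_\lambda(1,q)\,s_\lambda,
\end{equation}
see \cite[VI.2]{Mac}. The dual Cauchy identity \cite[VI.5]{Mac} reads
\begin{equation}
\label{cauchy}
\sum_{|\lambda|=n}s_\lambda(x)s_{\lambda'}(y)=
\sum_{|\mu|=n}P_\mu(x;q,q^2)P_{\mu'}(y;q^2,q).
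\end{equation}
Substitute $p_r(y)=1/(1-q^r)$ using the evaluation formula \cite[VI.6]{Mac}, and
multiply by $(1-q)^n$. The result, valid for all $q>0$, is
\begin{equation}
\label{special}
\sum_{|\lambda|=n}\frac{q^{n(\lambda')}}{H_\lambda}\,s_\lambda=
\sum_{|\mu|=n}
\frac{q^{n(\mu')}}{\prod_{\square\in\mu}[a(\square)+2l(\square)+1]}\,P_\mu.
\end{equation}

The \emph{Hecke algebra} $\cH_n$ is generated over $\R$ by $T_1,\ldots,T_{n-1}$,
subject to the braid relations and $T_i^2=\delta T_i+1$. It has a basis $T_w$ for
$w\in S_n$, an anti-involution $T_w^*=T_{w^{-1}}$, and a trace $\tr$ which takes
the coefficient of $T_e=1$. The $T_w$ are orthonormal for
$\langle x,y\rangle=\tr(x^*y)$. The algebra is split semisimple. Its simple
modules $S^\lambda$ are self-dual with respect to $*$, and their characters
$\chi^\lambda(T_w)$ are continuous in $v$. We label them so that $T_i$ acts by
$v$ on $S^{(n)}$. Induction from, and restriction to,
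$\cH_a\otimes\cH_b\subset\cH_{a+b}$ are given by the Littlewood-Richardson
coefficients.

If $c$ is central, let $c_\lambda$ be the scalar by which it acts on $S^\lambda$.
With $w_0$ the longest permutation, the full twist $\Omega_n=T_{w_0}^2$ is
central and self-adjoint, and
\begin{equation}
\label{weights}
\tr=\sum_\lambda\frac{q^{n(\lambda)}}{H_\lambda}\,\chi^\lambda,\qquad
(\Omega_n)_\lambda=q^{n(\lambda')-n(\lambda)}.
\end{equation}
For central $c$, define $\ch c\in\Lambda$ by expanding the trace
$h\mapsto\tr(ch)$ in characters and replacing $\chi^\lambda$ by $s_\lambda$.
Thus $\ch c=\sum_\lambda c_\lambda\, q^{n(\lambda)}H_\lambda^{-1}s_\lambda$.

Now let $n=a+b$, and let $D_{a,b}\subset S_n$ be the set of \emph{shuffles}, the
permutations that are increasing on $\{1,\ldots,a\}$ and on $\{a+1,\ldots,n\}$.
The longest shuffle $\gamma=\gamma_{a,b}$ has length $ab$, and exchanges the two
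blocks. It satisfies
\begin{equation}
\label{gamma}
T_\gamma(x\otimes y)=(y\otimes x)T_\gamma,\quad
T_{w_0}=T_\gamma(T_{w_0}\otimes T_{w_0}),\quad
\Omega_n=T_\gamma^*T_\gamma(\Omega_a\otimes\Omega_b),
\end{equation}
where each $w_0$ is taken in the appropriate group.
Let $\overline{T}_w=(T_w^*)^{-1}$ be the product of the $T_i^{-1}=T_i-\delta$
along a reduced word of $w$. If $w\in D_{a,b}$, then $w'=w\gamma^{-1}$ lies in
$D_{b,a}$, and the lengths add in $\gamma=(w')^{-1}w$. Therefore
\begin{equation}
\label{negative}
T_wT_\gamma^{-1}=\overline{T}_{w'}.
\end{equation}

Induction of characters corresponds to the relative norm on centers, see
\cite{WW}. Precisely, if $c_1\in\cH_a$ and $c_2\in\cH_b$ are central, then
\begin{equation}
\label{norm}
N(c_1\otimes c_2)=\sum_{w\in D_{a,b}}T_w(c_1\otimes c_2)T_w^*
\end{equation}
is central, and $\ch N(c_1\otimes c_2)=\ch c_1\cdot\ch c_2$. Indeed, $\cH_n$ is
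the orthogonal sum of the spaces $T_w(\cH_a\otimes\cH_b)$, so a character
$h\mapsto\tr(ch)$ of $\cH_a\otimes\cH_b$ induces to the character
$h\mapsto\sum_w\tr(c\,T_w^*hT_w)=\tr(N(c)h)$.

Finally, put $U_i=v-T_i$. On any $S^\lambda$ with at most two rows we have the
Temperley-Lieb relation $U_iU_{i\pm1}U_i=U_i$. A trace $\tau$ on $\cH_n$ with the
Markov property
\begin{equation}
\label{markov}
\tau(hU_j)=d^{-1}\tau(h),\qquad h\in\cH_j,\quad 1\leq j<n,
\end{equation}
is determined by $\tau(1)$. It is a multiple of the \emph{Jones trace},
\begin{equation}
\label{jones}
\tau=\tau(1)\,d^{-n}\sum_{|\lambda|=n}s_\lambda(v,v^{-1})\,\chi^\lambda.
\end{equation}

\section{Perfect matchings}
\label{matchings}
We regard a perfect matching as an involution $z\in S_{2n}$ without fixed points,
and call its orbits \emph{arcs}. These involutions form an orthonormal basis of
$M_n$. With $s_i=(i,i+1)$, set
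\begin{equation}
\label{action}
T_iz=\left\{\begin{array}{ll}
s_izs_i & \mbox{if $z(i)<z(i+1)$,}\\
s_izs_i+\delta z & \mbox{if $z(i)>z(i+1)$ and $z(i)\neq i+1$,}\\
-v^{-1}z & \mbox{if $z(i)=i+1$.}
\end{array}\right.
\end{equation}
These operators are symmetric, and satisfy the quadratic relation.

They define an action of $\cH_{2n}$ \cite{APR,RV}, as one can check directly.
An orbit of $\langle s_i,s_{i+1}\rangle$ spans the regular module of $\cH_3$ if
no arc lies in $\{i,i+1,i+2\}$. Otherwise it spans the module induced from the
character $-v^{-1}$ of one generator. If $|i-j|>1$ and $z$ maps $\{i,i+1\}$ onto
$\{j,j+1\}$, then $T_i=T_j$ on the span of $z$ and $s_izs_i$. For any other $z$,
conjugating by $s_j$ does not change which case of \eqref{action} applies to $i$,
and vice versa. So $T_i$ and $T_j$ commute.

When $v=1$, a permutation acts by conjugation, with a factor $-1$ for each arc
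whose endpoints it reverses. This representation has Frobenius character
$h_n[e_2]=\sum_\mu s_{\mu\cup\mu}$, by Littlewood's identity
\cite[I.5, I.8]{Mac}. Multiplicities are integers that depend continuously on
$v$, so $M_n\cong\bigoplus_\mu S^{\mu\cup\mu}$ for every $v>0$. The sum is
orthogonal, and
\[\cE_n=\End_{\cH_{2n}}(M_n)=\bigoplus_{|\mu|=n}\R\,\Pi_\mu\]
is a commutative algebra of symmetric operators.

Call a matching \emph{bipartite} if every arc joins $\{1,\ldots,n\}$ to its
complement. These are the matchings $z_w$, for $w\in S_n$, whose arcs are
$\{w(j),n+j\}$. By \eqref{action}, the isometric embedding
\[\iota:\cH_n\rightarrow M_n,\qquad \iota(T_w)=z_w\]
satisfies $(x\otimes y)\,\iota(h)=\iota(xhy^*)$ for $x,y\in\cH_n$.
Taking adjoints gives
\begin{equation}
\label{bimodule}
\iota^*\big((x\otimes y)m\big)=x\,\iota^*(m)\,y^*,
\end{equation}
where $\iota^*$ sends $z_w$ to $T_w$ and kills the other matchings.
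Let $B_\lambda$ be the image under $\iota$ of the simple two-sided ideal
belonging to $S^\lambda$. It is isomorphic to $S^\lambda\otimes S^\lambda$.

If $Z\in\cE_n$, then $\iota^*Z\iota$ is a bimodule endomorphism of $\cH_n$, so it
is multiplication by a central element $\zeta(Z)$. Define
\begin{equation}
\label{F}
F(Z)=\ch\big(\Omega_n\zeta(Z)\big)
=\sum_{|\lambda|=n}\langle u_\lambda,Zu_\lambda\rangle\,
\frac{q^{n(\lambda')}}{H_\lambda}\,s_\lambda,
\end{equation}
where $u_\lambda$ is any unit vector in $B_\lambda$, and the second equality is
\eqref{weights}. We write $F_\mu=F(\Pi_\mu)$.
The following theorem describes how these functions multiply.

\begin{thm}
\label{productthm}
For all partitions $\nu,\rho$ there is an expansion
\[F_\nu F_\rho=\sum_\mu A^\mu_{\nu\rho}F_\mu\]
in which $A^\mu_{\nu\rho}\geq0$, and $A^\mu_{\nu\rho}=0$ unless
$c^{\mu\cup\mu}_{\nu\cup\nu,\,\rho\cup\rho}\neq0$.
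\end{thm}

\begin{proof}
Let $a=|\nu|$, $b=|\rho|$ and $n=a+b$, and abbreviate $\gamma=\gamma_{a,b}$ and
$\Gamma=\gamma_{2a,2b}$. Placing two matchings side by side gives a map of
$\cH_{2a}\otimes\cH_{2b}$-modules
\[M_a\otimes M_b\rightarrow M_n,\qquad m_1\otimes m_2\mapsto m_1\cdot m_2.\]
Let $I$ be the $\cH_{2n}$-module induced from $M_a\otimes M_b$. Declare the
vectors $T_w\otimes z_1\otimes z_2$ to be orthonormal, where $w\in D_{2a,2b}$ and
$z_1,z_2$ are matchings. Then each $T_i$ is symmetric on $I$, since either $s_iw$
is again a shuffle, or $T_iT_w=T_wT_j$ for a generator $T_j$ of
$\cH_{2a}\otimes\cH_{2b}$.

By \eqref{gamma} there are two module maps $\pi,\pi':I\rightarrow M_n$, given by
\[\pi(h\otimes m_1\otimes m_2)=h(m_1\cdot m_2),\qquad
\pi'(h\otimes m_1\otimes m_2)=hT_\Gamma^{-1}(m_2\cdot m_1).\]
Their adjoints are module maps as well. For $Z_1\in\cE_a$ and $Z_2\in\cE_b$, let
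$Z_1\otimes Z_2$ also denote the induced endomorphism of $I$, and define
\[Z_1\star Z_2=\pi\,(Z_1\otimes Z_2)\,(\pi')^*\in\cE_n.\]
We define $A^\mu_{\nu\rho}$ by
$\Pi_\nu\star\Pi_\rho=\sum_\mu A^\mu_{\nu\rho}\Pi_\mu$. This operator factors
through the module induced from $S^{\nu\cup\nu}\otimes S^{\rho\cup\rho}$, which
gives the vanishing statement.

To prove nonnegativity, let $R$ be the reflection $z\mapsto w_0zw_0$ of $M_n$.
By \eqref{action} we have $RT_i=T_{2n-i}R$, and so
\[\Theta_n=(-1)^nT_{w_0}R\]
lies in $\cE_n$. It is symmetric, invertible, and continuous in $v$. At $v=1$ it
is the identity, because $w_0$ reverses all $n$ arcs. It is therefore positive
definite for every $v>0$. Since $R(m_2\cdot m_1)=Rm_1\cdot Rm_2$, equation
\eqref{gamma} gives
\[\Theta_n(m_2\cdot m_1)=T_\Gamma(\Theta_am_1\cdot\Theta_bm_2),\]
which says that $\pi'=\Theta_n^{-1}\pi\,(\Theta_a\otimes\Theta_b)$. Hence
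\[\Pi_\nu\star\Pi_\rho=
\big(\pi\,(\Pi_\nu\Theta_a\otimes\Pi_\rho\Theta_b)\,\pi^*\big)\,\Theta_n^{-1}\]
is a product of two positive semidefinite elements of the commutative algebra
$\cE_n$, and $A^\mu_{\nu\rho}\geq0$.

It remains to show that
\begin{equation}
\label{multiplicative}
F(Z_1\star Z_2)=F(Z_1)F(Z_2),
\end{equation}
for which we compute $\iota^*\pi$ and $\iota^*\pi'$.
Given $w\in D_{2a,2b}$, let $p$ be the number of $i\leq2a$ with $w(i)\leq n$.
There is a factorization in which the lengths add,
\[w=(w_1\times w_2)\,\sigma,\qquad
\sigma=1_p\times\gamma_{2a-p,\,n-p}\times1_{b+p-a},\]
with $w_1\in D_{p,n-p}$ and $w_2\in D_{2a-p,\,b+p-a}$. For fixed $p$, every such
pair $(w_1,w_2)$ occurs once. We claim that
\begin{equation}
\label{claim}
\iota^*T_\sigma(m_1\cdot m_2)=\iota^*\overline{T}_\sigma(m_1\cdot m_2)=
\left\{\begin{array}{ll}
0 & \mbox{if $p>a$,}\\
\iota^*m_1\otimes\iota^*m_2 & \mbox{if $p=a$.}
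\end{array}\right.
\end{equation}
Nothing is claimed for $p<a$.

We may assume that $m_1,m_2$ are matchings. Put $z=m_1\cdot m_2$, and expand
$T_\sigma z$ or $\overline{T}_\sigma z$ along a reduced word of $\sigma$.
By \eqref{action}, each term is a multiple of $yzy^{-1}$, where $y$ is the
product of a subword. Such a $y$ fixes the first $p$ points and the last $b+p-a$
points. If $p>a$, or if $p=a$ and $m_1$ is not bipartite, then $z$ has an arc
among the first $p\leq n$ points. If $p=a$ and $m_2$ is not bipartite, it has an
arc among the last $b$ points. In all of these cases the arc survives in every
term, so $\iota^*$ gives zero, as claimed.

The remaining case is $p=a$, $m_1=z_{x_1}$ and $m_2=z_{x_2}$. If $yzy^{-1}$ is
bipartite, then $y$ must carry $\{a+1,\ldots,2a\}$ onto $\{n+1,\ldots,n+a\}$.
Its length is then at least $ab=\ell(\sigma)$, so only the full word contributes.
Each letter of the full word moves the right end of an arc of $m_1$ past the left
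end of an arc of $m_2$. This is the first case of \eqref{action}, in which both
$T_i$ and $T_i-\delta$ produce the conjugated matching with coefficient one.
The result is $\sigma z\sigma^{-1}=z_{x_1\times x_2}$, which proves
\eqref{claim}.

Write $h_1=\iota^*m_1$ and $h_2=\iota^*m_2$. By \eqref{bimodule} and
\eqref{claim}, the vector $\iota^*\pi(T_w\otimes m_1\otimes m_2)$ is zero for
$p>a$, while for $p=a$,
\begin{equation}
\label{pi}
\iota^*\pi(T_w\otimes m_1\otimes m_2)=T_{w_1}(h_1\otimes h_2)T_{w_2}^*.
\end{equation}
On the other hand, \eqref{negative} gives
\[\pi'(T_w\otimes m_1\otimes m_2)=\overline{T}_{w'}(m_2\cdot m_1),\qquad
w'=w\Gamma^{-1}\in D_{2b,2a}.\]
The shuffle $w'$ sends $n-p$ points of its first block into $\{1,\ldots,n\}$.
By \eqref{claim} with $a$ and $b$ exchanged, $\iota^*$ kills this vector when
$n-p>b$, that is, when $p<a$. When $p=a$, the two outer factors of $w'$ are
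$w_1\gamma^{-1}$ and $w_2\gamma^{-1}$. Using \eqref{negative} and then
\eqref{gamma}, we find
\begin{align}
\iota^*\pi'(T_w\otimes m_1\otimes m_2)
&=T_{w_1}T_\gamma^{-1}(h_2\otimes h_1)(T_\gamma^*)^{-1}T_{w_2}^*\notag\\
&=\Omega_n^{-1}\,T_{w_1}(\Omega_ah_1\otimes\Omega_bh_2)T_{w_2}^*.
\label{piprime}
\end{align}

Now insert the orthonormal basis of $I$. For $h\in\cH_n$,
\[\zeta(Z_1\star Z_2)\,h=\sum_{w,z_1,z_2}
\big\langle\iota^*\pi'(T_w\otimes z_1\otimes z_2),h\big\rangle\;
\iota^*\pi(T_w\otimes Z_1z_1\otimes Z_2z_2).\]
The first factor vanishes for $p<a$, and the second for $p>a$. When $p=a$, the
first factor also vanishes unless $z_1$ and $z_2$ are bipartite. Set
$\Omega'=\Omega_a\otimes\Omega_b$ and $\zeta'=\zeta(Z_1)\otimes\zeta(Z_2)$.
By \eqref{pi} and \eqref{piprime}, the sum is
\[\sum_{w_1,w_2\in D_{a,b}}\ \sum_{x\in S_a\times S_b}
\big\langle T_xT_{w_2}^*,\ \Omega'T_{w_1}^*\Omega_n^{-1}h\big\rangle\;
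T_{w_1}\zeta'\,T_xT_{w_2}^*.\]
The elements $T_xT_{w_2}^*=T_{xw_2^{-1}}$ form an orthonormal basis of $\cH_n$,
so this equals $\sum_{w_1}T_{w_1}\zeta'\Omega'T_{w_1}^*\Omega_n^{-1}h$.
In other words,
\[\Omega_n\zeta(Z_1\star Z_2)=
N\big(\Omega_a\zeta(Z_1)\otimes\Omega_b\zeta(Z_2)\big),\]
with $N$ as in \eqref{norm}. Applying $\ch$ proves \eqref{multiplicative}.
\end{proof}

\section{Macdonald polynomials}
\label{macdonald}
To use theorem \ref{productthm} we need to know $F_\mu$ for a single row.
Let $\xi=z_{w_0}$ be the matching with nested arcs $\{i,2n+1-i\}$.
By \eqref{action}, a submodule that contains a matching $z$ also contains
$s_izs_i$. So $\xi$ generates $M_n$, and $\xi_\mu=\Pi_\mu\xi$ is nonzero for every
$\mu$. Since $\xi=\iota(T_{w_0})$, the trace on $\cH_n$ whose expansion defines
$F_\mu$ is
\begin{equation}
\label{tau}
\tau_\mu(h)=\tr\big(\Omega_n\zeta(\Pi_\mu)h\big)
=\langle\xi_\mu,(h\otimes1)\xi_\mu\rangle.
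\end{equation}

Take $\mu=(n)$, so that $\xi_\mu$ lies in the two-row module $S^{(n,n)}$.
Because $\{n,n+1\}$ is an arc of $\xi$, we have $U_n\xi_\mu=d\,\xi_\mu$.
Any $h\in\cH_{n-1}$ commutes with $U_n$, and therefore
\[\tau_\mu(hU_{n-1})
=d^{-2}\langle\xi_\mu,hU_nU_{n-1}U_n\xi_\mu\rangle
=d^{-2}\langle\xi_\mu,hU_n\xi_\mu\rangle=d^{-1}\tau_\mu(h).\]
This is \eqref{markov} for $j=n-1$. For smaller $j$, conjugation by $T_\gamma$
with $\gamma=\gamma_{j+1,\,n-j-1}$ carries $U_j$ to $U_{n-1}$ and $\cH_j$ into
$\cH_{n-1}$. As $\tau_\mu$ is a trace, \eqref{markov} holds for all $j$.
Comparing \eqref{jones} with \eqref{gn}, and using
$\tau_\mu(1)=\|\xi_\mu\|^2>0$, we conclude that
\begin{equation}
\label{onerow}
F_{(n)}\mbox{ is a positive multiple of }g_n.
\end{equation}

We can now identify every $F_\mu$, and with it prove the main result.
\begin{thm}
\label{mainthm}
For every real $q>0$ and every partition $\mu$,
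\begin{equation}
\label{FP}
F_\mu=\frac{q^{n(\mu')}}{\prod_{\square\in\mu}[a(\square)+2l(\square)+1]}\,
P_\mu(x;q,q^2).
\end{equation}
Consequently, the three assertions of theorem A hold.
\end{thm}

\begin{proof}
If $s_\lambda$ occurs in $F_\mu$, then $\Pi_\mu B_\lambda\neq0$ by \eqref{F}.
So $S^\lambda\otimes S^\lambda$ occurs in the restriction of $S^{\mu\cup\mu}$,
and \eqref{LR} gives $\lambda\leq\mu$. Thus $F_\mu$ lies in the span of
$\{m_\lambda:\lambda\leq\mu\}$.

By theorem \ref{productthm} and \eqref{LR}, the product $F_\nu F_\rho$ is a
combination of the $F_\mu$ with $\mu\geq\nu\cup\rho$. By \eqref{onerow} and
induction on the number of parts, $g_\kappa$ is therefore a combination of the
$F_\mu$ with $\mu\geq\kappa$. For a fixed $\mu$, it follows that
\[\mathrm{span}\{g_\kappa:\kappa\geq\mu\}\subset
\mathrm{span}\{F_\kappa:\kappa\geq\mu\}.\]
The $g_\kappa$ are linearly independent, so the two spaces are equal, and $F_\mu$
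lies in the first. Since $(g_\kappa,m_\lambda)_q=\delta_{\kappa\lambda}$, the
function $F_\mu$ is orthogonal to every $m_\lambda$ with $\lambda<\mu$.
Together with the first paragraph, this shows that $F_\mu$ is a scalar multiple
of $P_\mu$.

To find the scalars, apply $F$ to $\sum_\mu\Pi_\mu=1$. By \eqref{F},
\[\sum_{|\mu|=n}F_\mu=\sum_{|\lambda|=n}\frac{q^{n(\lambda')}}{H_\lambda}\,s_\lambda.\]
Comparing coefficients of $P_\mu$ in \eqref{special} proves \eqref{FP}.

A box of $\mu$ with arm $a$ and leg $l$ gives two boxes of $\mu\cup\mu$, with
hook lengths $a+2l+1$ and $a+2l+2$. Hence
\[\frac{J_\mu(x;q,q^2)}{(1-q)^n}
=\prod_{\square\in\mu}[a(\square)+2l(\square)+2]\;P_\mu
=q^{-n(\mu')}H_{\mu\cup\mu}\,F_\mu.\]
Part a of theorem A follows by taking the coefficient of $s_\lambda$ in
\eqref{F}, since $\langle u,\Pi_\mu u\rangle=\|\Pi_\mu u\|^2$.

For part b, the scalars in \eqref{FP} are positive, so theorem \ref{productthm}
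shows that the structure constants of the $P_\mu$ are nonnegative.
By the definition of the skew functions \cite[VI.7]{Mac},
\[P_{\mu/\nu}=\sum_\rho
\frac{(P_\mu,P_\nu P_\rho)_q}{(P_\nu,P_\nu)_q\,(P_\rho,P_\rho)_q}\,P_\rho.\]
The $P_\mu$ are orthogonal and the inner product is positive definite, so these
coefficients are nonnegative. Each $P_\rho$ is Schur positive by part a.

Finally, \eqref{cauchy} shows that the coefficient of $P_{\mu'}(y;q^2,q)$ in
$s_{\lambda'}(y)$ equals the coefficient of $s_\lambda$ in $P_\mu$. This proves
part c.
\end{proof}

\section{Examples}
The first example checks the normalizations, the second records some further
consequences of the formula, and the third shows that the positivity is lost
immediately off the curve $t=q^2$.

\emph{Example.} Let $n=2$. The matchings are $z=(12)(34)$, $z'=(13)(24)$ and
$\xi=(14)(23)$, with $T_2z=z'$ and $T_1z'=T_3z'=\xi$. The summand
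$S^{(1,1,1,1)}$ is spanned by $z-v^{-1}z'+v^{-2}\xi$, and $S^{(2,2)}$ is its
orthogonal complement. The line $B_{(1,1)}$ is spanned by $z'-v^{-1}\xi$.
A unit vector $u$ on this line has
\[\|\Pi_{(1,1)}u\|^2=\frac{1+q}{1+q+q^2},\qquad
\|\Pi_{(2)}u\|^2=\frac{q^2}{1+q+q^2}.\]
Since $H_{(2,2)}=[3][2]^2$ and $H_{(1,1)}=[2]$, theorem A gives
$f^{(2)}_{(1,1),(2)}=q+q^2$. This agrees with
\[\frac{J_{(2)}(x;q,q^2)}{(1-q)^2}=[3][2]\left(s_{(2)}+\frac{q}{[3]}\,s_{(1,1)}\right).\]

\emph{Example.} An orthogonal projection cannot increase length, so part a of
theorem A also gives an upper bound for every $q>0$,
\[f^{(2)}_{\lambda\mu}(q)\leq
q^{n(\lambda')-n(\mu')}\frac{H_{\mu\cup\mu}}{H_\lambda}.\]
Equality holds for $\lambda=\mu=(n)$. The formula also shows that
$f^{(2)}_{\lambda\mu}$ vanishes identically unless
$c^{\mu\cup\mu}_{\lambda\lambda}\neq0$. Compare the vanishing results of
\cite{He}.

\emph{Example.} For general parameters, the coefficient of $s_{(1^n)}$ in
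$P_{(n)}(x;q,t)$ is
\[\prod_{j=1}^{n-1}\frac{q^j-t}{1-q^jt}.\]
Let $0<q<1$ and $t=q^\kappa$. This product is negative for $n=3$ and
$1<\kappa<2$, and for $n=4$ and $2<\kappa<3$. So Schur positivity for all shapes
fails on both sides of the curve $t=q^2$, arbitrarily close to it.

\begin{thebibliography}{99}

\bibitem{APR} R.~Adin, A.~Postnikov and Y.~Roichman,
\emph{Combinatorial Gelfand models}, J. Algebra 320 (2008).

\bibitem{AHW} P.~Alexandersson, J.~Haglund and G.~Wang,
\emph{Some conjectures on the Schur expansion of Jack polynomials},
J. Comb. 12 (2021).

\bibitem{BKS} E.~Bannai, N.~Kawanaka and S.-Y.~Song,
\emph{The character table of the Hecke algebra
$\mathcal{H}(GL_{2n}(\mathbb{F}_q),Sp_{2n}(\mathbb{F}_q))$},
J. Algebra 129 (1990).

\bibitem{Bh} A.~Bhattacharya,
\emph{Haglund's positivity conjecture for multiplicity one pairs},
preprint, 2022.

\bibitem{GP} M.~Geck and G.~Pfeiffer,
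\emph{Characters of finite Coxeter groups and Iwahori-Hecke algebras},
Oxford University Press, 2000.

\bibitem{He} J.~He,
\emph{A characteristic map for the symmetric space of symplectic forms over a
finite field}, Int. Math. Res. Not. (2022).

\bibitem{J1} V.~F.~R.~Jones, \emph{Index for subfactors},
Invent. Math. 72 (1983).

\bibitem{J2} V.~F.~R.~Jones,
\emph{Hecke algebra representations of braid groups and link polynomials},
Ann. of Math. 126 (1987).

\bibitem{Mac} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, second edition,
Oxford University Press, 1995.

\bibitem{No} M.~Noumi,
\emph{Macdonald's symmetric polynomials as zonal spherical functions on some
quantum homogeneous spaces}, Adv. Math. 123 (1996).

\bibitem{RV} E.~Rains and M.~Vazirani,
\emph{Deformations of permutation representations of Coxeter groups},
J. Algebraic Combin. 37 (2013).

\bibitem{WW} J.~Wan and W.~Wang,
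\emph{Frobenius map for the centers of Hecke algebras},
Trans. Amer. Math. Soc. 367 (2015).

\bibitem{Y1} M.~Yoo,
\emph{A combinatorial formula for the Schur coefficients of the integral form of
the Macdonald polynomials in the two column and certain hook cases},
Ann. Comb. 16 (2012).

\bibitem{Y2} M.~Yoo,
\emph{Schur coefficients of the integral form Macdonald polynomials},
Tokyo J. Math. 38 (2015).

\end{thebibliography}
\end{document}
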